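\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EZ}{\mathbb{E}_0}
\newcommand{\Einf}{\mathbb{E}_\infty}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}

\title{Polish groups and the Borel cardinality of strong types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03E15, 22A05}

\begin{document}

\begin{abstract}
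A bounded invariant Borel equivalence relation on a complete type is
smooth exactly when it is type definable. We extend this theorem to four
further levels of the Borel reducibility hierarchy. Every such relation is
bireducible with the coset relation of a Borel subgroup $H$ of a compact
metrizable group, and every such coset relation occurs. The relation is
reducible to an orbit equivalence relation iff $H$ is Polishable. It is
reducible to an action of a cli group iff $H$ is cli, classifiable by
countable structures iff $H$ is the isometry group of a locally compact
space, and essentially countable iff $H$ is locally compact. The universal
countable Borel equivalence relation never occurs, although equality of
countable sets of reals does.
\end{abstract}

\maketitle

\section{Introduction}

For equivalence relations $E$ and $F$ on Polish spaces, write $E\leq_B F$
if $E$ is the preimage of $F$ under a Borel map. The simplest relations in
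this order are the smooth ones, which reduce to equality of reals. By the
theorem of Harrington, Kechris and Louveau \cite{HKL}, every other Borel
equivalence relation lies above $\EZ$. Beyond that point one sorts
relations by the invariants they admit. A relation may be essentially
countable, or classifiable by countable structures, or reducible to the
orbit equivalence relation of a Polish group, or none of these.

In Section \ref{sec:cosets} we determine when each of these happens for
the coset relation of a subgroup of a compact group. In Section
\ref{sec:app} we transfer the answer to model theory.

Let $T$ be a countable complete theory with monster model $\C$. By a
\emph{strong type} we mean a bounded invariant equivalence relation on the
realizations of a complete type over $\emptyset$, in countably many
variables. The main example is equality of Lascar strong types.
Krupi\'nski, Pillay and Solecki \cite{KPS} proposed measuring such
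relations by their Borel cardinality, and asked which Borel cardinalities
appear.

Most of what has been published since concerns the bottom of the hierarchy.
Building on Newelski's work \cite{New}, Kaplan, Miller and Simon \cite{KMS}
proved that equality of Lascar strong types is non-smooth on any
Kim--Pillay type on which it is non-trivial. Kaplan and Miller \cite{KM},
and Krupi\'nski and Rzepecki \cite{KR16}, treated wider classes of
$F_\sigma$ relations. Kaplan and Miller asked about arbitrary invariant
$F_\sigma$ relations. On complete types, Krupi\'nski, Pillay and Rzepecki
\cite{KPR} settled the smoothness question:

($*$) A Borel strong type is smooth iff it is type definable.

Krupi\'nski and Rzepecki \cite{KR20} then explained ($*$) by a group:

($**$) The space of classes of a Borel strong type $E$ is a quotient $G/H$,
where $G$ is compact metrizable and $H$ is a Borel subgroup. The coset
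relation $E_H^G$ is Borel reducible to $E$, and is bireducible with $E$ if
$T$ has NIP. The subgroup $H$ is closed iff $E$ is type definable.

So smoothness of $E$ is compactness of $H$. We show that the other levels
are also properties of $H$, and that in each case the property is a
classical one.

\begin{thm}\label{thm:intro}
Let $E$ be a Borel strong type in a countable theory. There are a compact
metrizable group $G$ and a Borel subgroup $H$ with $E\sim_B E_H^G$, and
every pair $(G,H)$ arises in this way. For any such pair:
\begin{enumerate}
\item $E$ is smooth iff $H$ is compact.
\item $E$ is essentially countable iff $H$ is Polishable and locally
compact.
\item $E$ is classifiable by countable structures iff $H$ is Polishable
and isomorphic to a closed subgroup of the isometry group of a locally
compact Polish metric space.
\item $E$ is Borel reducible to an orbit equivalence relation of a cli
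Polish group iff $H$ is Polishable and cli.
\item $E$ is Borel reducible to an orbit equivalence relation of a Polish
group iff $H$ is Polishable.
\end{enumerate}
\end{thm}

Item (1) is the known case. The main work is in (3), where a hypothesis
about Borel maps has to produce a locally compact space on which $H$ acts.
We use turbulence to show that $H$ has no long paths of small steps near
the identity of $G$. We then use Lie theory to turn this into an action by
isometries on a Riemannian manifold.

For the $F_\sigma$ relations studied in \cite{KM}, items (2) and (3)
coincide. Item (2) leads to a restriction on the possible Borel
cardinalities: no strong type is bireducible with the universal countable
Borel equivalence relation $\Einf$ (Corollary \ref{cor:noEinf}). It was
conjectured in \cite[Conjecture 2]{KPS} that every non-smooth $K_\sigma$
equivalence relation is represented by Lascar strong types. This therefore
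fails even if all Borel strong types are allowed. On the other hand,
equality of countable sets of reals, which lies above $\Einf$, does occur
(Example \ref{ex:jump}).

The link between coset relations and Polishability goes back to Kechris
and Louveau \cite{KL}. Solecki \cite{Sol} proved that an abelian Borel
subgroup of a Polish group is Polishable unless $\mathbb{E}_1$ embeds in
its coset relation. This contains the abelian case of (5). Lupini
\cite{Lup} studied the potential Borel class of the coset relation of a
Polishable subgroup. The group in our proof of (4) and (5) is modelled on
the orbit full groups of Carderi and Le Ma\^itre \cite{CLM}. Item (2) is
close to the theorem of Feldman and Ramsay \cite{FR} on free actions with
countable sections. The right-to-left directions of (2) and (3) rest on
theorems of Kechris \cite{Kec92} and Malicki \cite{Mal}. Other borrowed
ideas are credited where they are used.

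\section{Coset relations of compact groups}\label{sec:cosets}

\subsection{Preliminaries}

We write $E\sim_B F$ if $E\leq_B F$ and $F\leq_B E$. A relation is
\emph{essentially countable} if it is Borel reducible to a Borel
equivalence relation with countable classes. It is \emph{classifiable by
countable structures} if it is Borel reducible to isomorphism of
structures on $\omega$ in a countable language. For a subgroup $H\leq G$,
put $x\mathrel{E_H^G}y$ iff $xH=yH$.

\begin{defn}
\begin{enumerate}
\item A subgroup $H$ of a Polish group $G$ is \emph{Polishable} if it
carries a Polish group topology $\T$ for which the inclusion in $G$ is
continuous. This topology is unique and has the same Borel sets as the
subspace topology. Topological properties of a Polishable subgroup always
refer to $\T$.
\item A Polish group is \emph{cli} if it has a complete compatible
left-invariant metric.
\item A Polish group is an \emph{lc-isometry group} if it is isomorphic to
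a closed subgroup of $\Iso(X)$ for some locally compact Polish metric
space $X$. Here $\Iso(X)$ has the topology of pointwise convergence.
\end{enumerate}
\end{defn}

Gao and Kechris \cite{GK} showed that the groups in (3) are exactly the
full isometry groups of such spaces. They include the locally compact
Polish groups and the closed subgroups of $S_\infty$.

\begin{fact}[see \cite{BK,Gao}]\label{fact:basic}
A non-meager analytic subgroup of a Polish group is open. A Borel
homomorphism between Polish groups is continuous, and a continuous
surjective one is open. Every Borel action of a Polish group is Borel
isomorphic to a continuous action on a Polish space. The cli groups are
closed under closed subgroups, quotients by closed normal subgroups, and
extensions.
\end{fact}

\begin{fact}[Mackey {\cite[Theorem 7.1]{Mac}}]\label{fact:mackey}
Suppose a standard Borel group carries a non-zero finite Borel measure
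whose null sets are preserved by left translations. Then its Borel
structure comes from a locally compact Polish group topology.
\end{fact}

\begin{fact}[Kechris \cite{Kec92}]\label{fact:kechris}
Every Borel action of a locally compact Polish group has an essentially
countable orbit equivalence relation.
\end{fact}

Let a Polish group act continuously on a Polish space. Let $O$ be an open
set containing $x$, and let $V$ be a symmetric open neighborhood of $1$.
The \emph{local orbit} of $x$ determined by $O$ and $V$ consists of the
points reached from $x$ by finitely many steps from $V$ without leaving
$O$. The action is \emph{turbulent} if all orbits are dense and meager and
all local orbits are somewhere dense.

\begin{fact}[Hjorth {\cite[Theorem 3.18]{Hj00}}]\label{fact:hjorth}
Suppose a Borel map sends each orbit of a turbulent action into a single
isomorphism class of countable structures. Then it sends a comeager set
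into a single isomorphism class.
\end{fact}

\begin{fact}[Malicki \cite{Mal}]\label{fact:malicki}
On a Borel class of locally compact Polish metric structures in a
countable signature, isomorphism is classifiable by countable structures.
\end{fact}

Here is the result of this section.

\begin{thm}\label{thm:cosets}
Let $G$ be a compact metrizable group and $H$ a Borel subgroup. Then
items (1)--(5) of Theorem \ref{thm:intro} hold for $E=E_H^G$.
\end{thm}

Item (1) is due to D.~Miller \cite{Mil}. If $H$ is Polishable, then
$E_H^G$ is induced by a continuous action of $H$. This gives the
right-to-left directions of (4) and (5) and, with Fact \ref{fact:kechris},
of (2). The remaining implications occupy the next three subsections.
Throughout the section, $G$ and $H$ are as in the theorem and $\mu$ is the
Haar probability measure on $G$.

\subsection{Orbit equivalence relations}

\begin{prop}\label{prop:polishable}
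Suppose $E_H^G$ is Borel reducible to the orbit equivalence relation of a
Borel action of a Polish group $P$. Then $H$ is Polishable. If $P$ is cli,
so is $H$.
\end{prop}

\begin{proof}
We may assume that $P$ acts continuously on a Polish space $Y$. Let
$f\colon G\to Y$ be the reduction. For Polish $Z$, let $L^0(Z)$ be the
space of measurable maps $G\to Z$ modulo $\mu$-null sets, with the Polish
topology of convergence in measure. Then $G$ acts continuously on $L^0(Z)$
by $(h\cdot\varphi)(g)=\varphi(gh)$. So $Q=L^0(P)\rtimes G$ is a Polish
group, and it acts continuously on $L^0(Y)$ by
\[
((\alpha,h)\cdot\varphi)(g)=\alpha(g)\cdot\varphi(gh).
\]
Let $S$ be the stabilizer of $f$, a closed subgroup of $Q$.

If $(\alpha,h)\in S$, then $f(gh)$ and $f(g)$ lie in the same orbit for
some $g$, so $h\in H$. Conversely, let $h\in H$. For each $g$ there is
$p\in P$ with $p\cdot f(gh)=f(g)$. By Jankov--von Neumann uniformization
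we can choose $p=\alpha(g)$ measurably, and then $(\alpha,h)\in S$.

Thus the projection $S\to G$ has image exactly $H$. The quotient of $S$ by
the kernel is a Polish group, and it supplies the topology $\T$.

If $d$ is a complete compatible left-invariant metric on $P$, then
$\int\min(1,d)\,d\mu$ is one on $L^0(P)$. Compact groups are cli. By Fact
\ref{fact:basic}, the groups $Q$, $S$ and $H$ are then cli.
\end{proof}

\subsection{Essential countability}

\begin{prop}\label{prop:lc}
If $E_H^G$ is essentially countable, then $H$ is Polishable and locally
compact.
\end{prop}

\begin{proof}
By the Feldman--Moore theorem there is a Borel reduction $f\colon G\to Y$
to the orbit relation of a countable group $\{\lambda_n\mid n<\omega\}$.
Disintegrate $\mu$ over $f$. This gives a Borel family
$\langle\mu_y\mid y\in Y\rangle$ of measures on $G$ such that $\mu_y$ is
concentrated on $f^{-1}(y)$. It is a probability measure for
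$f_*\mu$-almost every $y$, and we take it to be zero otherwise. Put
\[
\kappa_g=\sum_n 2^{-n}\mu_{\lambda_n\cdot f(g)}.
\]
This measure is concentrated on $gH$ and is non-zero for almost every $g$.
For $h\in H$, the measures $\kappa_g$ and $\kappa_{gh}$ have the same null
sets. For Borel $A\subseteq H$ let
\[
\nu(A)=\int\kappa_g(gA)\,d\mu(g).
\]
Then $\nu$ is a non-zero finite measure on $H$. For $h\in H$, we have
$\nu(hA)=0$ iff $\kappa_{gh}(ghA)=0$ for almost every $g$. Since $\mu$ is
right invariant, this holds iff $\nu(A)=0$.

Fact \ref{fact:mackey} now gives a locally compact Polish group topology
on $H$. The inclusion in $G$ is Borel for it, hence continuous.
\end{proof}

\subsection{Classification by countable structures}

For subsets $U,V$ of a group with $1\in U$, let $L(U,V)$ be the set of
products $v_1\cdots v_n$, where $n\geq0$, each $v_i$ is in $V$, and every
partial product $v_1\cdots v_i$ is in $U$. For Polishable $H$, consider
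the following condition.

\begin{itemize}
\item[($\dagger$)] Every $\T$-neighborhood of $1$ contains $L(U,V)$ for
some neighborhood $U$ of $1$ in $G$ and some $\T$-neighborhood $V$ of $1$.
\end{itemize}

\begin{prop}\label{prop:dagger}
If $E_H^G$ is classifiable by countable structures, then $H$ is Polishable
and satisfies ($\dagger$).
\end{prop}

\begin{proof}
Isomorphism of countable structures is induced by an action of
$S_\infty$, so $H$ is Polishable by Proposition \ref{prop:polishable}.

Let $U$ range over the symmetric open neighborhoods of $1$ in $G$, and $V$
over those in $(H,\T)$. Concatenating, reversing and conjugating words
gives, for $h\in H$,
\begin{gather*}
L(U,V)^2\subseteq L(U^2,V),\qquad L(U,V)^{-1}\subseteq L(U^2,V),\\
hL(U,V)h^{-1}=L(hUh^{-1},hVh^{-1}).
\end{gather*}
Also $U\cap V\subseteq L(U,V)\subseteq U$. Hence the sets $L(U,V)$ form a
neighborhood base at $1$ for a group topology $\T'$ on $H$. It lies
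between the subspace topology and $\T$, and it is separable and
metrizable. We must show that $\T'=\T$.

Let $\hat H$ be the completion of $(H,\T')$ in its two-sided uniformity.
It is a Polish group in which $H$ is dense. The inclusion of $H$ in $G$
extends to a continuous homomorphism $\pi\colon\hat H\to G$.

Suppose first that $H$ is non-meager in $\hat H$. Then it is open, hence
closed, so $H=\hat H$. The open mapping theorem gives $\T'=\T$.

Now suppose that $H$ is meager in $\hat H$. Let $(H,\T)$ act on $\hat H$
by right translation. The orbits are dense and meager. Consider an open
set $O\ni x$ and a neighborhood $V$. There are $U$ and $V'\subseteq V$
with $xL(U,V')\subseteq O$. All partial products of a word witnessing
membership in $L(U,V')$ are again in $L(U,V')$. So the local orbit of $x$
contains $xL(U,V')$, whose closure is a neighborhood of $x$. The action is
therefore turbulent.

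Compose $\pi$ with a classification of $E_H^G$ and apply Fact
\ref{fact:hjorth}. We find that $\pi$ maps a comeager set into a single
coset of $H$. So the subgroup $\pi^{-1}(H)$ has a comeager coset, and must
be all of $\hat H$. Then $\pi$ is a Borel homomorphism from $\hat H$ to
$(H,\T)$, hence continuous. It is the identity on $H$, so again
$\T\subseteq\T'$.
\end{proof}

The next step is to extract geometry from ($\dagger$). By a \emph{Lie
subgroup} we mean the connected immersed subgroup determined by a
subalgebra, with its own Lie group topology. It need not be closed.

\begin{defn}
A continuous homomorphism $\rho$ from a Polish group to a connected Lie
group $\Lambda$ is \emph{tight} if no open subgroup of the domain is
mapped continuously by $\rho$ into a Lie subgroup of smaller dimension.
\end{defn}

By induction on dimension, any continuous homomorphism from a Polish group
to a Lie group restricts to a tight homomorphism from an open subgroup to
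a Lie subgroup. The proof of the next lemma adapts Cartan's proof of the
closed subgroup theorem.

\begin{lem}\label{lem:cartan}
Let $\rho\colon P\to\Lambda$ be tight. For open neighborhoods $B$ of $1$
in $\Lambda$ and $V$ of $1$ in $P$, let $C(B,V)$ be the closure in
$\Lambda$ of $\rho(L(\rho^{-1}(B),V))$. Then $C(B,V)$ is a neighborhood of
$1$.
\end{lem}

\begin{proof}
We use one observation repeatedly.
\begin{itemize}
\item[(P)] Let $g_1,\dots,g_m\in C(B_0,V)$, and suppose that
$g_1\cdots g_i\in B_1$ for all $i<m$. Then
$g_1\cdots g_m\in C(B_1B_0,V)$.
\end{itemize}
To see this, approximate each $g_i$ by an element of
$\rho(L(\rho^{-1}(B_0),V))$, so closely that the partial products remain
in the open set $B_1$. Then concatenate the witnessing words.

Let $\mathfrak k$ be the set of $X$ in the Lie algebra of $\Lambda$ with
the following property: for every $B$ there is $\delta>0$ such that
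$\exp(tX)\in C(B,V)$ for all $V$ and all $|t|<\delta$.

We claim that $\mathfrak k$ is a subalgebra. It is closed under scalar
multiples. Let $X,Y\in\mathfrak k$, and given $B$ choose $B_0,B_1$ with
$B_1B_0\subseteq B$. Choose $\delta$ so that $\exp(s(X+Y))\in B_1$ for
$|s|\leq\delta$. For $|t|<\delta$ we have
\[
\exp(t(X+Y))=\lim_m\bigl(\exp(tX/m)\exp(tY/m)\bigr)^m.
\]
For large $m$, all factors on the right lie in $C(B_0,V)$. All partial
products lie in $B_1$, since they are uniformly close to the arc of
$X+Y$. By (P), $X+Y\in\mathfrak k$. The same argument applies to the
formula
\[
\exp(t[X,Y])=\lim_m\bigl(\exp(sX)\exp(sY)\exp(-sX)\exp(-sY)\bigr)^m,
\qquad s=\sqrt{t/m},
\]
for $t>0$, and with $X$ and $Y$ exchanged for $t<0$. So
$[X,Y]\in\mathfrak k$, proving the claim.

Let $K$ be the Lie subgroup with algebra $\mathfrak k$, and let
$X_1,\dots,X_d$ be a basis of $\mathfrak k$. For any $\epsilon>0$, the
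products $\exp(t_1X_1)\cdots\exp(t_dX_d)$ with $|t_i|<\epsilon$ cover a
neighborhood of $1$ in $K$. By (P), each $C(B,V)$ therefore contains a
neighborhood of $1$ in $K$. It remains to show that $K=\Lambda$.

Fix a linear complement $\mathfrak m$ of $\mathfrak k$, and let $h_j\to1$
in $P$. For large $j$ we can write $\rho(h_j)=\exp(Z_j)\exp(Y_j)$, where
$Z_j\in\mathfrak k$ and $Y_j\in\mathfrak m$ tend to $0$. We have
\[
\exp(Y_j)=\exp(-Z_j)\rho(h_j),\qquad \exp(-Y_j)=\rho(h_j^{-1})\exp(Z_j).
\]
By (P) and the previous paragraph, for any $B_0$ and $V$ both elements lie
in $C(B_0,V)$ once $j$ is large.

Suppose that infinitely many $Y_j$ are non-zero. Passing to a subsequence,
$Y_j/\|Y_j\|$ converges to a non-zero $Y\in\mathfrak m$. Given $B$, choose
$B_0,B_1$ with $B_1B_0\subseteq B$, and $\delta$ with $\exp(sY)\in B_1$
for $|s|\leq\delta$. For $0<t<\delta$ put
$m_j=\lfloor t/\|Y_j\|\rfloor$. Then
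$\exp(\pm Y_j)^{m_j}\to\exp(\pm tY)$, and for large $j$ all partial
products are in $B_1$. By (P), $\exp(\pm tY)\in C(B,V)$ for every $V$. So
$Y\in\mathfrak k$, a contradiction.

Thus whenever $h_j\to1$, eventually $\rho(h_j)=\exp(Z_j)$, and this
sequence tends to $1$ in $K$. Hence $\rho^{-1}(K)$ is an open subgroup
that is mapped continuously into $K$. By tightness, $K=\Lambda$.
\end{proof}

By the Peter--Weyl theorem, the set $U$ in ($\dagger$) can be taken of the
form $\theta^{-1}(B)$. Here $\theta\colon G\to U(n)$ is a continuous
representation and $B$ is an open neighborhood of $1$ in $U(n)$.

\begin{lem}\label{lem:open}
Suppose $H$ is Polishable and satisfies ($\dagger$). Then every tight
homomorphism $\rho\colon H_0\to\Lambda$ defined on an open subgroup of $H$
is open and surjective.
\end{lem}

\begin{proof}
Let $W\subseteq H_0$ be a neighborhood of $1$. We show first that
$\overline{\rho(W)}$ is a neighborhood of $1$. Choose $\theta$, $B$ and an
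open $V$ with $L(\theta^{-1}(B),V)\subseteq W$. The homomorphism
$(\rho,\theta)\colon H_0\to\Lambda\times U(n)$ restricts to a tight
homomorphism $\rho'\colon H_1\to\Lambda'$.

Let $p\colon\Lambda'\to\Lambda$ be the projection. Its image is a Lie
subgroup of $\Lambda$ into which $\rho$ maps $H_1$ continuously. Since
$\rho$ is tight, $p$ is surjective, hence open. Let
$B'=\Lambda'\cap(\Lambda\times B)$. Then
\[
L((\rho')^{-1}(B'),V\cap H_1)\subseteq L(\theta^{-1}(B),V)\subseteq W.
\]
By Lemma \ref{lem:cartan}, $\overline{\rho'(W\cap H_1)}$ is a neighborhood
of $1$ in $\Lambda'$. Its image under $p$ is a neighborhood of $1$
contained in $\overline{\rho(W)}$.

It follows that $\rho$-preimages of closed nowhere dense sets are nowhere
dense. By the Baire category theorem, $\rho(H_0)$ is non-meager. It is an
analytic subgroup, so it is open, and it equals $\Lambda$ by
connectedness. The open mapping theorem finishes the proof.
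\end{proof}

\begin{prop}\label{prop:manifold}
Suppose $H$ is Polishable and satisfies ($\dagger$). Then every
neighborhood $W$ of $1$ in $H$ contains a closed subgroup $D$ such that
$H/D$ is locally compact and has a complete compatible $H$-invariant
metric. Consequently $H$ is an lc-isometry group.
\end{prop}

\begin{proof}
Choose $\theta$, $B$ and an open $V$ with
$L(\theta^{-1}(B),V)\subseteq W$. The restriction of $\theta$ to $H$
restricts further to a tight homomorphism $\rho\colon H_0\to\Lambda$. Let
$N$ be its kernel, and let $D$ be the subgroup generated by
$V\cap V^{-1}\cap N$.

All partial products of words in these generators lie in $\ker\theta$.
Hence $D\subseteq L(\theta^{-1}(B),V)\subseteq W$. The subgroup $D$ is
open in $N$, so it is closed in $H$.

The induced map $H_0/D\to\Lambda$ is continuous, and it is open by Lemma
\ref{lem:open}. It is locally injective because $D$ is open in $N$. So it
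is a local homeomorphism, and it intertwines the action of $H_0$ with left
translation on $\Lambda$. Pull back the smooth structure of $\Lambda$ and
a left-invariant Riemannian metric. This makes $H_0/D$ a Riemannian
manifold on which $H_0$ acts by isometries.

The space $H/D$ is the disjoint union of countably many open translates of
$H_0/D$. Transport the Riemannian metric to each of them. Let $d$ be the
minimum of $1$ and the path distance, with $d=1$ between different
components. This is a compatible $H$-invariant metric. By homogeneity, all
closed balls of some fixed positive radius are compact, so $d$ is
complete.

Finally, let $\langle W_j\mid j<\omega\rangle$ be a neighborhood base at
$1$, with corresponding subgroups $D_j$. Let $X$ be the disjoint union of
the spaces $H/D_j$, placed at mutual distance $1$. It is a locally compact
Polish metric space, and the homomorphism $H\to\Iso(X)$ is continuous. The
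image of $W_j$ in $H/D_j$ is a neighborhood of the point $D_j$. So for
some $\epsilon>0$,
\[
d(hD_j,D_j)<\epsilon\implies h\in W_jD_j\subseteq W_j^2.
\]
The homomorphism is therefore a topological embedding. Its image is a
Polish subgroup, hence closed.
\end{proof}

For the converse we code points of an action by metric structures, in the
usual way.

\begin{prop}\label{prop:coding}
Every Borel action of an lc-isometry group $P$ has an orbit equivalence
relation that is classifiable by countable structures.
\end{prop}

\begin{proof}
Let $P$ be closed in $\Iso(X)$. Truncating the metric $d$ of $X$ keeps $P$
a closed subgroup of the isometry group, so we may assume that $d$ is
bounded. We may also assume that $P$ acts continuously on a Polish space
$Y$, with a bounded compatible metric $d_Y$. Fix dense sequences
$\langle x_j\rangle$ in $X$ and $\langle a_i\rangle$ in $Y$. For $y\in Y$,
let $X_y$ be the expansion of $X$ by the $1$-Lipschitz predicates
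\[
R^y_{n,i}(z_0,\dots,z_n)=\inf_{h\in P}
\Bigl(\max_{j\leq n}d(hx_j,z_j)+d_Y(h^{-1}y,a_i)\Bigr).
\]
The infimum can be taken over a countable dense subgroup, so
$y\mapsto X_y$ is Borel. Each $k\in P$ is an isomorphism from $X_y$ to
$X_{ky}$.

Conversely, let $\varphi\colon X_y\to X_{y'}$ be an isomorphism. Then
\[
R^{y'}_{n,i}(\varphi x_0,\dots,\varphi x_n)
=R^y_{n,i}(x_0,\dots,x_n)\leq d_Y(y,a_i).
\]
Taking $a_i$ close to $y$, we obtain $h_n\in P$ with
$h_nx_j\to\varphi x_j$ for all $j$ and $h_n^{-1}y'\to y$. So
$h_n\to\varphi$ in $\Iso(X)$. Hence $\varphi\in P$ and
$\varphi^{-1}y'=y$.

The structures whose underlying space is isometric to $X$ form a Borel
class, since isometry classes are Borel \cite{GK}. Now apply Fact
\ref{fact:malicki}.
\end{proof}

Propositions \ref{prop:dagger}, \ref{prop:manifold} and \ref{prop:coding}
give item (3). This completes the proof of Theorem \ref{thm:cosets}.

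\begin{cor}\label{cor:Fsigma}
If $H$ is $F_\sigma$ and $E_H^G$ is classifiable by countable structures,
then $H$ is Polishable and locally compact. So $E_H^G$ is essentially
countable.
\end{cor}

\begin{proof}
By Proposition \ref{prop:dagger}, $H$ is Polishable and satisfies
($\dagger$). By the Baire category theorem, some compact subset of $G$
contained in $H$ has non-empty $\T$-interior. After translating, it
contains a $\T$-neighborhood $W$ of $1$. Let $D\subseteq W$ be given by
Proposition \ref{prop:manifold}.

The closure $\bar D$ of $D$ in $G$ is a compact subgroup contained in $H$.
It is $\T$-closed, so by the open mapping theorem its two topologies
agree. Hence $D$ is $\T$-compact. Since $H/D$ is locally compact, so is
$H$.
\end{proof}

\subsection{The shift of the free group}

Let $\mathbb F_2$ be the free group on $a$ and $b$. The orbit relation of
its shift action on $2^{\mathbb F_2}$ is the universal countable Borel
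equivalence relation $\Einf$. Its restriction to the free part is the
universal treeable one, $\mathbb E_{\infty T}$; see \cite{JKL}.

Hjorth \cite{Hj05} proved that $\mathbb E_{\infty T}$ does not reduce to a
profinite action of a countable group; see also \cite{ET}. The following
theorem is of the same kind. Its proof plays a small perturbation against
a spectral gap, an idea of Popa \cite{Pop}.

\begin{thm}\label{thm:shift}
If $E_H^G$ is essentially countable, then
$\mathbb E_{\infty T}\not\leq_B E_H^G$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:lc}, $H$ is Polishable and locally compact.
Suppose $f$ is a reduction. It is defined on a conull subset of
$2^{\mathbb F_2}$. For $s\in\{a,b\}$ put
$\alpha_s(x)=f(x)^{-1}f(sx)\in H$.

For any Bernoulli shift $(Z,\nu)$ of $\mathbb F_2$, the Koopman
representation on the functions of mean zero is contained in a multiple of
the regular representation. Since $\mathbb F_2$ is not amenable, there is
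a constant $c$, independent of $Z$, such that
\begin{equation}\label{eq:poincare}
\iint|\varphi(z)-\varphi(z')|\,d\nu\,d\nu\leq
c\sum_{s\in\{a,b\}}\int|\varphi(sz)-\varphi(z)|\,d\nu
\end{equation}
for all indicator functions $\varphi$. Integrating over level sets extends
this to all bounded real measurable $\varphi$. Fix $\eta>0$ with
$6c\eta<1$.

Choose a symmetric $\T$-compact set $S\ni1$ such that each $\alpha_s$ lies
in $S$ with probability greater than $1-\eta$. Let $V$ be a $\T$-compact
neighborhood of $1$. The two topologies agree on the $\T$-compact set
$SVS$. So there is a closed conjugation-invariant neighborhood $U$ of $1$
in $G$ with $SVS\cap U\subseteq V$. Then $Q=V\cap U$ is a $\T$-compact
neighborhood of $1$ that is invariant under conjugation by $S$. (This step
is the usual proof that compactly generated maximally almost periodic
groups have small invariant neighborhoods.)

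Let $\lambda$ be the normalized restriction to $Q$ of a Haar measure of
$H$. It is invariant under conjugation by $S$. It is absolutely
continuous, so $\|\lambda h-\lambda\|\to0$ as $h\to1$ in $H$. Here
$\|\cdot\|$ is the total variation norm, in which mutually singular
probability measures are at distance $2$.

Let $x$ be uniformly distributed. Obtain $x'$ from $x$ by resampling each
coordinate independently with probability $\epsilon>0$. The law $\nu$ of
$z=(x,x')$ is a Bernoulli shift of $\mathbb F_2$. Define a probability
measure on $G$ by
\[
m(x,x')=f(x)\,\lambda\,f(x')^{-1}.
\]
If $\alpha_s(x)\in S$, then
\[
m(sx,sx')=f(x)\,\lambda\,\alpha_s(x)\alpha_s(x')^{-1}\,f(x')^{-1}.
\]
As a measurable map into $(H,\T)$, each $\alpha_s$ can be approximated in
measure by maps that depend on finitely many coordinates. So
$\alpha_s(x)\alpha_s(x')^{-1}\to1$ in probability as $\epsilon\to0$. We
can therefore fix $\epsilon$ such that
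$\int\|m(sz)-m(z)\|\,d\nu\leq3\eta$ for $s\in\{a,b\}$.

Apply \eqref{eq:poincare} to the functions $z\mapsto m(z)(A)$, where $A$
runs over a finite Borel partition of $G$, and add the results. Pass to
the limit along an increasing sequence of partitions that generates the
Borel sets. This gives
\[
\iint\|m(z)-m(z')\|\,d\nu\,d\nu\leq6c\eta<1.
\]

Now let $x'$ and $x''$ be obtained from the same $x$ by independent
resamplings. Comparing both $m(x,x')$ and $m(x,x'')$ with $m(z)$ for an
independent $z$, we see that the expectation of $\|m(x,x')-m(x,x'')\|$ is
less than $2$. So with positive probability these measures are not
mutually singular. They are concentrated on $f(x)Hf(x')^{-1}$ and
$f(x)Hf(x'')^{-1}$ respectively. Hence, with positive probability,
$f(x')H=f(x'')H$, so that $x'$ and $x''$ lie in the same orbit.

However, for each $\gamma\in\mathbb F_2$, the event $x''=\gamma x'$
requires infinitely many independent coincidences of a fixed probability
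less than $1$. It has probability zero, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Application to Polish group actions}

We begin with a consequence that does not involve model theory.

\begin{cor}
Let $P$ be a Polish group that has a continuous injective homomorphism
into a compact metrizable group. Then all Borel actions of $P$ are
classifiable by countable structures iff $P$ is an lc-isometry group.
\end{cor}

\begin{proof}
One direction is Proposition \ref{prop:coding}. For the other, apply
Theorem \ref{thm:cosets}(3) to the translation action of $P$ on the
compact group.
\end{proof}

\subsection{Applications to model theory}

\subsubsection{Preliminaries}

Let $T$ be countable and complete. Let $E$ be a strong type on $p(\C)$,
and let $M$ be a countable model. Tuples with the same type over $M$ are
$E$-equivalent. So $E$ induces an equivalence relation $E^M$ on the
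compact metrizable space $S_p(M)$ of extensions of $p$ to $M$. We say that
$E$ is Borel, or $F_\sigma$, if $E^M$ is. These properties and the
bireducibility class of $E^M$ do not depend on $M$ \cite{KPS,KM,KR16}.
Statements about the Borel cardinality of $E$ refer to $E^M$.

The Lascar group $\Gal(T)$ acts on $p(\C)/E$. Let $m$ enumerate $M$, and
let $X$ be the space of extensions of $\tp(m)$ to $M$. There is a
surjection $\pi\colon X\to\Gal(T)$ that sends $\tp(\sigma(m)/M)$ to the
class of $\sigma$. It defines the topology of $\Gal(T)$. The relation
$\pi(x)=\pi(x')$ is equality of Lascar strong types, and it is
$\sigma$-compact in $X^2$. Put $x_0=\tp(m/M)$.

We use the following from the construction behind ($**$).

\begin{fact}[Krupi\'nski--Rzepecki {\cite[Sections 4--7]{KR20}}]
\label{fact:KR}
Every countable set is contained in a countable model $M$ with the
following properties. Let $EL\subseteq X^X$ be the Ellis semigroup of the
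action of $\Aut(M)$ on $X$. Let $u$ be an idempotent in a minimal left
ideal $\M$ of $EL$, and give the Ellis group $u\M$ its $\tau$-topology.
\begin{enumerate}
\item The map $r\colon EL\to\Gal(T)$ given by $r(e)=\pi(e(x_0))$ is a
semigroup homomorphism.
\item There are a compact metrizable group $G$, a continuous epimorphism
$q\colon u\M\to G$, and an epimorphism $\hat r\colon G\to\Gal(T)$ such
that $\hat r\circ q=r\upharpoonright u\M$.
\item If a net in $u\M$ converges to $e$ in $EL$, then it converges to
$ue$ in the $\tau$-topology.
\end{enumerate}
\end{fact}

Item (3) is a general property of the $\tau$-topology. For the converse
direction we use a construction of Bouscaren, Lascar and Pillay.

\begin{fact}[see \cite{Zie}]\label{fact:BLP}
Every compact metrizable group is isomorphic, as a topological group, to
$\Gal(T)$ for some countable complete theory $T$.
\end{fact}

\subsubsection{From strong types to cosets and back}

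The first task is to remove the NIP assumption from ($**$).

\begin{lem}\label{lem:lifts}
In the setting of Fact \ref{fact:KR}, there is a closed set
$R\subseteq G\times X$ that projects onto $G$ and satisfies
$\hat r(g)=\pi(x)$ for all $(g,x)\in R$. There are also Borel maps
$\varphi\colon G\to X$ and $\psi\colon X\to G$ with
$\pi\circ\varphi=\hat r$ and $\hat r\circ\psi=\pi$.
\end{lem}

\begin{proof}
Let $R$ be the closure of $\{(q(e),e(x_0))\mid e\in u\M\}$. It projects
onto $G$. Given $(g,x)\in R$, take a net $e_i\in u\M$ with $q(e_i)\to g$
and $e_i(x_0)\to x$. Passing to a subnet, $e_i\to e$ in $EL$. Then
$e(x_0)=x$, and $g=q(ue)$ by Fact \ref{fact:KR}(3). Since $u$ is
idempotent, $r(u)=1$. Hence
\[
\hat r(g)=r(ue)=r(e)=\pi(x).
\]

A closed subset of a product of compact metrizable spaces has a Borel
uniformization. Applied to $R$, this gives $\varphi$. Next, the set
\[
\{(x,g)\mid\pi(x)=\hat r(g)\}
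=\{(x,g)\mid\exists x'\,((g,x')\in R\wedge\pi(x)=\pi(x'))\}
\]
is $\sigma$-compact, and all its sections over $X$ are non-empty. Write it
as a union of compact sets $R_n$. For $x\in X$, take the least $n$ for
which $R_n$ has a non-empty section over $x$, and apply a Borel
uniformization of $R_n$. This gives $\psi$.
\end{proof}

\begin{thm}\label{thm:transfer}
The Borel strong types of countable theories have exactly the same Borel
cardinalities as the relations $E_H^G$ with $G$ compact metrizable and $H$
a Borel subgroup. The same holds with $F_\sigma$ in place of Borel on both
sides.
\end{thm}

\begin{proof}
Let $E$ be a Borel strong type on $p(\C)$, and let $a\models p$. Apply
Fact \ref{fact:KR} with $M$ containing $a$. Restriction to the variables
of $a$ is a continuous surjection $\res\colon X\to S_p(M)$. The $E$-class
determined by $\res(x)$ is $\pi(x)\cdot[a]_E$. Let
\[
H=\{g\in G\mid\hat r(g)\cdot[a]_E=[a]_E\}.
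\]
By Lemma \ref{lem:lifts}, $\res\circ\varphi$ is a Borel reduction of
$E_H^G$ to $E^M$. In particular $H$ is Borel. If $s$ is a Borel section of
$\res$, then $\psi\circ s$ is a Borel reduction of $E^M$ to $E_H^G$.
Moreover, $H$ is the projection to $G$ of
\[
\{(g,x)\in R\mid\res(x)\mathrel{E^M}\tp(a/M)\}.
\]
So $H$ is $\sigma$-compact when $E$ is $F_\sigma$.

Conversely, given $G$ and $H$, use Fact \ref{fact:BLP} to identify $G$
with $\Gal(T)$. Let $m$ enumerate a countable model $M$. Declare
$\sigma(m)$ and $\sigma'(m)$ to be $E$-equivalent when the classes of
$\sigma$ and $\sigma'$ in $G$ lie in the same left coset of $H$. This is a
well-defined bounded invariant equivalence relation on the realizations of
$\tp(m)$. The relation $E^M$ is the preimage of $E_H^G$ under the
continuous surjection $\pi\colon X\to G$. So it is Borel, and it is
$F_\sigma$ if $H$ is. Since $\pi$ has a Borel section,
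$E^M\sim_B E_H^G$.
\end{proof}

Theorem \ref{thm:intro} follows from Theorems \ref{thm:cosets} and
\ref{thm:transfer}.

\begin{rem}\label{rem:KP}
Suppose $E$ refines equality of Kim--Pillay types, and let $Y$ be the
Kim--Pillay type of $a$. The elements $g\in G$ for which $\hat r(g)$
preserves $Y$ form a subgroup $G_Y\supseteq H$. It is closed, being the
projection of the set of $(g,x)\in R$ such that $\res(x)$ is realized in
$Y$. The two reductions above restrict to give
$E\upharpoonright Y\sim_B E_H^{G_Y}$. So our results also apply to
$E\upharpoonright Y$, which is the setting of \cite{KPS}.
\end{rem}

For the relations considered by Kaplan and Miller we obtain a trichotomy.

\begin{cor}\label{cor:trichotomy}
Let $E$ be an $F_\sigma$ strong type in a countable theory, and let
$(G,H)$ be as in the proof of Theorem \ref{thm:transfer}. Exactly one of
the following holds.
\begin{enumerate}
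\item $H$ is compact and $E$ is smooth.
\item $H$ is Polishable and locally compact but not compact, and $E$ is
essentially countable but not smooth.
\item $E$ is not classifiable by countable structures.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:intro} with Corollary \ref{cor:Fsigma}.
\end{proof}

\begin{cor}\label{cor:noEinf}
Let $E$ be a Borel strong type in a countable theory, or its restriction
to a Kim--Pillay type as in Remark \ref{rem:KP}. If
$\mathbb E_{\infty T}\leq_B E$, then $E$ is not essentially countable. If
in addition $E$ is $F_\sigma$, then it is not classifiable by countable
structures. In particular, $E$ is bireducible neither with $\Einf$ nor
with $\mathbb E_{\infty T}$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:transfer} and Remark \ref{rem:KP} with Theorem
\ref{thm:shift} and Corollary \ref{cor:Fsigma}.
\end{proof}

\subsubsection{Definable groups}

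Let $A$ be a $\emptyset$-definable group, and let $K$ be an invariant
Borel subgroup of bounded index. Add a new sort carrying a regular action
of $A$. All its elements have the same type, and the $K$-orbits are the
classes of a Borel strong type. Fix a point $s$ of the new sort in a
countable model. As in \cite[Proposition 2.11]{KPS}, the map
$g\mapsto g\cdot s$ identifies the coset relation of $K$, on types over
that model, with this strong type. So Theorem \ref{thm:intro} and
Corollaries \ref{cor:trichotomy} and \ref{cor:noEinf} apply to $A/K$. This
covers the quotient by $A^{000}_\emptyset$, and the $F_\sigma$ subgroups
of bounded index in definable groups studied by Newelski \cite{New} and by
Kaplan and Miller \cite{KM}.

\subsubsection{Examples}

By Theorem \ref{thm:transfer}, each of the following coset relations is
the Borel cardinality of a strong type.

\begin{example}
View ideals on a countable set as subgroups of $(\mathbb Z/2)^\omega$.
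\begin{itemize}
\item The ideal of finite sets is discrete, and gives $\EZ$.
\item Its countable power is non-archimedean but not locally compact, and
gives $\EZ^\omega$.
\item The summable ideal is Polishable and cli, but acts turbulently. So
it is not an lc-isometry group.
\item The ideal that defines $\mathbb E_1$ is not Polishable \cite{KL}.
\end{itemize}
\end{example}

\begin{example}\label{ex:jump}
Let $G$ be the automorphism group of the rooted binary tree. Let $D$ be a
countable dense subset of $2^\omega$, and put $H=\{g\mid gD=D\}$. The map
$g\mapsto gD$ reduces $E_H^G$ to equality of countable sets of reals,
$=^+$.

Conversely, a back-and-forth argument produces, in a Borel way from an
enumeration of a countable dense set $D'$, an element $g\in G$ with
$gD=D'$. Equality of arbitrary countable sets reduces to equality of dense
ones: embed $2^\omega$ as a nowhere dense subset of itself, and add a
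fixed countable dense set disjoint from the image. So $E_H^G$ is
bireducible with $=^+$.

Thus the Borel cardinalities of strong types include $\EZ$ and $=^+$, but
omit $\Einf$, which lies between them.
\end{example}

The proofs above do not locate the hyperfinite level.

\begin{problem}
Let $H$ be a locally compact Polishable subgroup of a compact metrizable
group $G$. Is $E_H^G\leq_B\EZ$ whenever $H$ is amenable?
\end{problem}

\end{document}
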